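\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vfi}{\varphi}
\DeclareMathOperator{\Cr}{\mathbf{Cr}}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Tame Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicolaescu proved that a real analytic Morse function on a compact real analytic manifold has a tame ($o$-minimal) gradient flow for a dense set of real analytic metrics. We give a short proof of this theorem, including the linearization result on which it rests. The global part of the argument becomes a count: every trajectory segment consists of a bounded number of pieces, each of which lasts at most one unit of time or stays in a linearizing chart. The flow is definable in $\bR_{\mathrm{an},\exp}$ for almost every metric in an explicit finite dimensional family. We also give a brief proof of the companion theorem relating the Morse--Smale and Verdier conditions.
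\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over a bounded interval of time, an analytic gradient flow on a compact manifold is as nice as one could wish. Any pathologies are created by trajectories that linger near critical points. A flow is \emph{tame} if none appear, in the sense that its graph, with time running over the whole real line, is definable in an $o$-minimal structure.

Tame flows were introduced by L.~Nicolaescu in \cite{N1}, later expanded into the memoir \cite{N2}. The main existence theorem, \cite[Thm.~4.4]{N1}, says that a real analytic Morse function on a compact real analytic manifold $X$ has a tame gradient flow for a $C^2$-dense set of real analytic metrics. This is the result we reprove, as Theorem~\ref{th: main}. The only earlier proof we know is the original one.

We keep Nicolaescu's plan, which is to make the gradient linearizable at the critical points and then to pass from these points to all of $X$. Each of its three ingredients can be replaced by a short direct argument.

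The largest change is in the passage from local to global. In \cite{N1} one builds isolating blocks out of a conserved quantity and proves an a priori estimate on their size. One then shows, by induction over slices between level sets, that the flow sweeps tame sets into tame sets. Finally, the time variable is recovered by applying all this to an auxiliary flow on $S^1\times X\times X$. We need none of these constructions. A unit of time not spent entirely in a linearizing chart lowers the Morse function by a definite amount, so a trajectory has boundedly many such units. This gives a single formula for the graph of the flow. The count is the one familiar from compactness arguments in Morse theory, and assembling an analytic flow from bounded time pieces is also a known device (see, e.g., \cite[\S 3.1]{CJ}). What matters here is that the number of pieces does not depend on the elapsed time.

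Next, the metric is found in \cite{N1} using the analytic isometric embedding theorem of Greene and Jacobowitz \cite{GJ} and an interpolation of jets. We instead write down a family of metrics, by adding squares of $1$-forms to the given one, in which each parameter moves exactly one eigenvalue of the Hessian.

Lastly, \cite{N1} quotes Siegel's linearization theorem \cite{Sie} without proof. We prove the case we need in under a page. The method, which doubles the order of the nonlinear terms at each step, is due to Bruno \cite{Br}; see the accounts of Martinet \cite{Ma} and Bernard \cite{Be}. We have only arranged it economically: every step takes place on the same polydisk, no map has to be inverted, and the remainders need only stay bounded.

The resulting proof uses nothing deeper than Montel's theorem and the analyticity of the flow of an analytic vector field. It also gives slightly more than the original statement. The approximation holds in every $C^k$-norm, and the flow is definable already in $\bR_{\mathrm{an},\exp}$.

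The paper is arranged as follows. Section~\ref{s: 1} records the two facts about tame sets that we use. Section~\ref{s: 2} contains the counting argument and Section~\ref{s: 3} the linearization. The main theorem is proved in Section~\ref{s: 4}. Section~\ref{s: 5}, which is independent of the others, treats the second result of \cite{N1} on gradient flows, concerning the regularity of the stratification by unstable manifolds. Theorem numbers in \cite{N1} refer to its revision of April 2007.

\section{Tame spaces}
\label{s: 1}

We refer to \cite{Dr} for the language of tame geometry. Fix an $o$-minimal structure on the real field that contains the exponential function and the \emph{restricted analytic functions}, that is, the restrictions to $[-1,1]^n$ of functions analytic near this cube. The smallest such structure is $\bR_{\mathrm{an},\exp}$, \cite{DMM}. The pfaffian closure used in \cite{N1} is another, because $\exp$ solves $y'=y$.

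A set is \emph{tame} if it belongs to the fixed structure, and a map is tame if its graph is. A continuous flow $\Phi$ on a tame set $X$ is tame if the map $\Phi:\bR\times X\to X$ is tame. We use two facts.

\begin{itemize}
\item[$(\mathbf{T}_1)$] A set described in terms of finitely many tame sets and maps, using logical connectives and quantifiers over real variables, is tame.

\item[$(\mathbf{T}_2)$] A compact real analytic submanifold of $\bR^n$ is tame. If $K$ is a compact tame subset of a real analytic submanifold $M\subset\bR^n$, and $F:M\to\bR^\ell$ is analytic, then $F|_K$ is tame.
\end{itemize}

The first follows from the definition of a structure. For the second, cover the compact set by finitely many pieces $\kappa([-1,1]^d)$, where $\kappa$ is an analytic local parametrization of the submanifold, defined near the cube. Each piece, and the graph of $F$ over it, is the image of a cube under a restricted analytic map.

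For tameness to make sense, a compact real analytic manifold is always regarded as an analytic submanifold of some $\bR^N$, as it may be by \cite{Gra}. By $(\mathbf{T}_2)$ the choice of embedding does not matter.

\section{A global property of gradient-like flows}
\label{s: 2}

In the presence of a Lyapunov function, tameness only has to be checked for short times and near the stationary points.

\begin{proposition}\label{prop: count}
Suppose $\Phi$ is a continuous flow on a compact tame set $X$, and $f:X\to\bR$ is a continuous function that decreases strictly along the nonconstant trajectories. Let $U\subset X$ be an open set containing the stationary points. If the sets
\begin{align*}
G_1&:=\bigl\{(t,x,\Phi_tx);\;\; 0\le t\le 1,\;x\in X\bigr\},\\
G_U&:=\bigl\{(t,x,\Phi_tx);\;\; t\ge 0,\;\Phi_sx\in U\;\;\forall s\in[0,t]\bigr\}
\end{align*}
are tame, then $\Phi$ is tame.
\end{proposition}

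\begin{proof}
Let $K$ be the set of points $x$ such that $\Phi_sx\notin U$ for some $s\in[0,1]$. It is compact, being the image of $[-1,0]\times(X\setminus U)$ under $\Phi$, and it contains no stationary point. Hence there exists $\delta>0$ such that
\[
f(x)-f(\Phi_1x)\ge\delta,\quad\forall x\in K.
\]
Fix an integer $L\ge(\max f-\min f)/\delta$.

Given $x\in X$ and $t\ge0$, cut $[0,\lfloor t\rfloor]$ into unit intervals. Call one of them \emph{bad} if the trajectory of $x$ meets $X\setminus U$ during it. Each bad interval lowers $f$ by at least $\delta$, so at most $L$ are bad. The others merge into at most $L+1$ intervals during which the trajectory stays in $U$. Adding $[\lfloor t\rfloor,t]$, we have divided $[0,t]$ into at most $n:=2L+2$ intervals, each of which has length $\le1$ or is spent in $U$. By allowing intervals of length zero we can assume there are exactly $n$.

Thus, for $t\ge 0$, we have $y=\Phi_tx$ if and only if there exist $t_1,\dots,t_n\in\bR$ and $x_0,\dots,x_n\in X$ such that
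\[
x_0=x,\quad x_n=y,\quad t_1+\dots+t_n=t,\quad (t_j,x_{j-1},x_j)\in G_1\cup G_U\;\;(1\le j\le n).
\]
Since $n$ is independent of $(t,x)$, this condition defines a tame set by $(\mathbf{T}_1)$. For $t\le0$ use the fact that $y=\Phi_tx$ if and only if $x=\Phi_{-t}y$.
\end{proof}

\section{Diophantine stationary points}
\label{s: 3}

For $k\in\bZ^m$ set $|k|:=\sum_i|k_i|$. We call $\mu\in\bR^m$ \emph{Diophantine} if there exists $c\in(0,1]$ such that
\begin{equation}\label{eq: dio}
|k\cdot\mu|\ge c|k|^{-m},\quad\forall k\in\bZ^m\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lemma: dio}
Almost every $\mu\in\bR^m$ is Diophantine.
\end{lemma}

\begin{proof}
Inside a fixed ball, the vectors violating (\ref{eq: dio}) for given $c$ and $k$ form a slab of volume $O(c|k|^{-m-1})$. The sum over $k$ is $O(c)$. Now let $c\to0$.
\end{proof}

\begin{theorem}[Siegel]\label{th: siegel}
Suppose $Z(z)=\Lambda z+O(|z|^2)$ is a real analytic vector field near $0\in\bR^m$, where $\Lambda=\diag(\mu_1,\dots,\mu_m)$ and $\mu$ is Diophantine. Then there exists a real analytic local diffeomorphism $h$ fixing $0$ such that $Dh(z)\Lambda z=Z(h(z))$.
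\end{theorem}

\begin{proof}
For an $\bR^m$-valued power series $F$ with components $F_i=\sum_\alpha F_{i,\alpha}z^\alpha$ we set
\[
\|F\|_r:=\max_i\sum_\alpha|F_{i,\alpha}|r^{|\alpha|},\qquad \|F\|:=\|F\|_1.
\]
For a matrix of power series we set $\|M\|:=\max_i\sum_{j,\alpha}|M_{ij,\alpha}|$. Expanding the products, we see that $\|MF\|\le\|M\|\,\|F\|$, and that $\|F\circ G\|\le\|F\|_r$ whenever $G(0)=0$ and $\|G\|\le r$.

Say that a vector field $\Lambda z+R(z)$ is \emph{$n$-reduced} if $R$ has only terms of degree $>n$ and $\|R\|\le1$. After replacing $Z(z)$ by $r^{-1}Z(rz)$, with $r>0$ small, we can assume that $Z$ is $1$-reduced. With $c$ as in (\ref{eq: dio}), define
\[
\eta_n:=\frac{c}{8n(3n)^m}\le\frac18,\qquad\theta_n:=\eta_n^{1/n}.
\]

\smallskip
\noindent\textbf{Step 1.} \emph{If $V=\Lambda z+R$ is $n$-reduced, then there exist a $2n$-reduced field $V'$ and a real polynomial map $\vfi$ such that}
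\[
\vfi(0)=0,\quad D\vfi(0)=\theta_nI,\quad\|\vfi\|\le1,\quad D\vfi\cdot V'=V\circ\vfi.
\]

Write $\eta=\eta_n$, $\theta=\theta_n$ and $\rho=1+\frac1n$. Then $\rho^{n+1}\le4$, so $(\theta\rho)^n\le4\eta<1$ and $\theta\rho<1$. Since $R$ has only terms of degree $>n$, the rescaled series $S(z):=\theta^{-1}R(\theta z)$ satisfies
\[
\|S\|\le\theta^n=\eta,\qquad\|S\|_\rho\le\theta^n\rho^{n+1}\le4\eta.
\]
Let $Q$ be the part of $S$ of degree $\le2n$. Define a polynomial map $Y$ by
\[
Y_{i,\alpha}:=\frac{Q_{i,\alpha}}{\alpha\cdot\mu-\mu_i}\quad(n<|\alpha|\le 2n),
\qquad\text{so that}\qquad DY\cdot\Lambda z=\Lambda Y+Q.
\]
Each denominator has the form $k\cdot\mu$ with $0<|k|\le3n$, so its absolute value is at least $c(3n)^{-m}=8n\eta$. Hence
\[
\|Y\|\le\frac1{8n},\qquad\|DY\|\le2n\|Y\|\le\frac14.
\]
In particular, $\psi:=z+Y$ satisfies $\|\psi\|\le\rho$. Set
\[
\vfi:=\theta\psi,\qquad R':=\sum_{j\ge0}(-DY)^j\,(S\circ\psi-Q),\qquad V':=\Lambda z+R'.
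\]
Then $\vfi(0)=0$, $D\vfi(0)=\theta I$, $\|\vfi\|\le\theta\rho<1$, and
\[
\|R'\|\le\tfrac43(4\eta+\eta)\le\tfrac56.
\]
Because $S$ and $Y$ have only terms of degree $>n$, both $S\circ\psi-S$ and $S-Q$ have only terms of degree $>2n$. Hence so does $R'$, and $V'$ is $2n$-reduced. Finally, $(I+DY)R'=S\circ\psi-Q$, and therefore
\[
D\vfi\cdot V'=\theta\bigl(\Lambda z+DY\cdot\Lambda z+S\circ\psi-Q\bigr)=\theta\bigl(\Lambda\psi+S\circ\psi\bigr)=V\circ\vfi.
\]

\smallskip
\noindent\textbf{Step 2.} \emph{Conclusion.} Starting from $Z_0=Z$, apply Step~1 with $n=1,2,4,\dots$. We obtain $2^j$-reduced fields $Z_j$ and maps $\vfi_j$ with $D\vfi_j\cdot Z_{j+1}=Z_j\circ\vfi_j$. The polynomial maps $h_j:=\vfi_0\circ\dots\circ\vfi_j$ fix $0$ and send the closed unit polydisk of $\bC^m$ into itself. On this polydisk $Z$ is continuous, and
\[
Dh_j\cdot Z_{j+1}=Z\circ h_j,\qquad Dh_j(0)=\theta_1\theta_2\theta_4\cdots\theta_{2^j}\,I.
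\]
By Montel's theorem, a subsequence of $(h_j)$ converges to a holomorphic map $h$, locally uniformly on the open polydisk and together with its derivatives. The Taylor coefficients of $h$ are real. Also $Z_j\to\Lambda z$ locally uniformly, because $Z_j$ is $2^j$-reduced. Hence $Dh\cdot\Lambda z=Z\circ h$. Since $|\log\theta_{2^j}|=O\bigl((j+1)2^{-j}\bigr)$ is summable, $Dh(0)$ is a positive multiple of $I$, and $h$ is a local diffeomorphism.
\end{proof}

\section{Tame Morse flows}
\label{s: 4}

From now on $X\subset\bR^N$ is a compact real analytic manifold of dimension $m$. We denote by $\bD^m$ the open unit ball of $\bR^m$, and by $\Cr_f$ the critical set of a function $f$. The following terminology comes from \cite[Def.~4.1]{N1}.

\begin{definition}
A \emph{Morse pair} $(f,\xi)$ on $X$ consists of a $C^2$ Morse function and a $C^2$ vector field with the following properties.
\begin{itemize}
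\item $\xi\cdot f<0$ on $X\setminus\Cr_f$.
\item Each $p\in\Cr_f$ has an \emph{adapted chart}. This is a $C^2$ chart $\Psi_p:U_p\to\bD^m$, centered at $p$, in which $\xi$ is a linear field $\Lambda_pz$. Here $\Lambda_p$ is diagonal, its first $\lambda(p)$ diagonal entries are positive and the others are negative, and $\lambda(p)$ is the Morse index of $p$.
\end{itemize}
The pair is \emph{tame} if $f$ and the charts $\Psi_p$ are tame.
\end{definition}

Proposition~\ref{prop: count} gives at once the following result, which is \cite[Thm.~4.3]{N1}.

\begin{theorem}\label{th: pair}
If $(f,\xi)$ is a tame Morse pair on $X$ and $\xi$ is real analytic, then the flow $\Phi$ of $\xi$ is tame.
\end{theorem}

\begin{proof}
A linear field is invariant under dilations, so we can shrink and rescale the adapted charts until the sets $U_p$ are disjoint. Let $U$ be their union. The map $\Phi:\bR\times X\to X$ is analytic, so $G_1$ is tame by $(\mathbf{T}_2)$. A trajectory segment contained in $U$ lies in a single $U_p$. Therefore
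\[
G_U=\bigcup_{p\in\Cr_f}\Bigl\{\bigl(t,\Psi_p^{-1}(z),\Psi_p^{-1}(e^{t\Lambda_p}z)\bigr);\;\;t\ge0,\;\;e^{s\Lambda_p}z\in\bD^m\;\;\forall s\in[0,t]\Bigr\}.
\]
The matrices $\Lambda_p$ are real and diagonal, and $\exp$ is tame, so $G_U$ is tame by $(\mathbf{T}_1)$. Now apply Proposition~\ref{prop: count}.
\end{proof}

We come to the main theorem. For $k=2$ and the pfaffian structure it is \cite[Thm.~4.4]{N1}.

\begin{theorem}\label{th: main}
Let $f$ be a real analytic Morse function on $X$. Given a real analytic metric $g_0$, an integer $k\ge0$ and $\ve>0$, there exists a real analytic metric $g$ such that
\begin{itemize}
\item $\|g-g_0\|_{C^k}\le\ve$,
\item $(f,-\nabla^gf)$ is a tame Morse pair, and
\item the flow of $-\nabla^gf$ is tame.
\end{itemize}
\end{theorem}

\begin{proof}
At each $p\in\Cr_f$ choose a $g_0$-orthonormal basis $e_{p,1},\dots,e_{p,m}$ of $T_pX$ that diagonalizes the Hessian of $f$. Denote the diagonal entries by $a_{p,i}\ne0$, listing the negative ones first. Extend the dual basis to linear functions $\ell_{p,i}$ on $\bR^N$, and set
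\[
\chi_p(x):=\prod_{q\in\Cr_f\setminus\{p\}}\frac{|x-q|^2}{|p-q|^2},\qquad
g_s:=g_0+\sum_{p,i}s_{p,i}\,\chi_p\,(d\ell_{p,i})^2\big|_X,\qquad s_{p,i}>0.
\]
The added terms are positive semidefinite, so $g_s$ is a real analytic metric. Clearly $g_s\to g_0$ in $C^k$ as $s\to0$.

The function $\chi_p$ equals $1$ at $p$ and vanishes at the other critical points. Thus, in the basis $(e_{p,i})$, we have $g_s(p)=\diag(1+s_{p,i})$. The linearization of $-\nabla^{g_s}f$ at $p$ is then the diagonal matrix $\Lambda_p$ with entries
\begin{equation}\label{eq: mu}
\mu_{p,i}=-\frac{a_{p,i}}{1+s_{p,i}}.
\end{equation}
The map $(s_{p,i})\mapsto(\mu_{p,i})$ is a diffeomorphism onto an open set. By Lemma~\ref{lemma: dio}, for almost every $s$ all the vectors $(\mu_{p,1},\dots,\mu_{p,m})$, $p\in\Cr_f$, are Diophantine. Choose such an $s$ with $\|g_s-g_0\|_{C^k}\le\ve$, and set $g=g_s$, $\xi=-\nabla^gf$.

Apply Theorem~\ref{th: siegel} in analytic coordinates centered at $p$ whose coordinate vectors at $p$ are the $e_{p,i}$. We obtain an analytic parametrization $\kappa_p$ of a neighborhood of $p$, with $\kappa_p(0)=p$, that carries $\Lambda_pz$ to $\xi$. After a dilation we can assume that $\kappa_p$ is defined near the closure of $\bD^m$. By $(\mathbf{T}_2)$, the function $f$ and the adapted charts $\Psi_p:=(\kappa_p|_{\bD^m})^{-1}$ are tame. Moreover, $\xi\cdot f=-|\nabla^gf|_g^2<0$ on $X\setminus\Cr_f$. Hence $(f,\xi)$ is a tame Morse pair, and its flow is tame by Theorem~\ref{th: pair}.
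\end{proof}

\begin{remark}
The proof works for almost every $s$, large or small. Replacing $g_0$ by a small multiple of itself makes all the $|a_{p,i}|$ as large as we like. By (\ref{eq: mu}), any Diophantine spectra with the correct signs are therefore realized exactly by a tame gradient flow. This recovers \cite[Thm.~4.8]{N1}.\qed
\end{remark}

\section{The Morse--Smale and Verdier conditions}
\label{s: 5}

Let $(f,\xi)$ be a Morse pair on $X$, not necessarily tame, with flow $\Phi$. Denote by $W^+_q$ and $W^-_q$ the stable and unstable manifolds of $q\in\Cr_f$. Each $y\in X$ lies on exactly one unstable manifold, and we write $E_y$ for the tangent space of that manifold at $y$. Note that $\xi(y)\in E_y$ and $D\Phi_t(E_y)=E_{\Phi_ty}$. The \emph{gap} between two subspaces of a Euclidean space is
\[
\delta(E,E'):=\sup\bigl\{\dist(e,E');\;\;e\in E,\;|e|\le1\bigr\}.
\]

The flow is \emph{Morse--Smale} if $W^-_p$ is transverse to $W^+_q$ for all $p,q$. It is \emph{Morse--Verdier} if, whenever $p\ne q$ and $z\in W^-_q$ lies in the closure of $W^-_p$, we have $\dim W^-_p>\dim W^-_q$ and
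\[
\delta(E_x,E_y)\le C|x-y|\quad\text{for all $x\in W^-_q$ and $y\in W^-_p$ near $z$}.
\]
This inequality can be tested in any $C^2$ chart.

In an adapted chart at a critical point $q$ of index $k$ the flow has the form
\[
\Phi_t(u,v)=(e^{tA}u,e^{-tB}v),\qquad(u,v)\in\bR^k\times\bR^{m-k},
\]
where $A$ and $B$ are positive diagonal matrices. If $0<k<m$, let $\gamma_u$ and $\gamma_s$ be their smallest eigenvalues, let $\Gamma_s$ be the largest eigenvalue of $B$, and set $\nu(q):=(\gamma_u+\gamma_s)/\Gamma_s$. If $k=0$ or $k=m$, set $\nu(q):=1$.

The next result corresponds to \cite[Thms.~8.1, 8.2]{N1}. The estimate in (b) depends on the chart when $\nu(q)>1$, so we include the chart in the statement. As in \cite{N1}, and in King's work on the Whitney conditions \cite{King}, we argue by induction over the critical points. Proving the dimension inequality within the same induction removes the need for broken trajectories, and the calculus of gaps in \cite[\S6]{N1} is not needed either.

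\begin{theorem}\label{th: verdier}
\textup{(a)} A Morse--Verdier flow is Morse--Smale.

\noindent\textup{(b)} If $\Phi$ is Morse--Smale, then every $z\in W^-_q$ has a $C^2$ coordinate neighborhood $O$ such that $\dim E_y>\dim W^-_q$ for all $y\in O\setminus W^-_q$ and, in these coordinates,
\[
\delta(E_x,E_y)\le C|x-y|^{\nu(q)},\quad\forall x\in O\cap W^-_q,\;\;y\in O.
\]
In particular, if $\nu(q)\ge1$ for every $q$, then $\Phi$ is Morse--Verdier.
\end{theorem}

\begin{proof}
We work in an adapted chart at $q$, and we set $H:=\bR^k\times0=E_q$.

(a) Let $z\in W^-_p\cap W^+_q$ with $p\ne q$. Then $\Phi_tz\to q$ as $t\to\infty$, so $\delta(H,E_{\Phi_tz})\to0$. For large $t$ the space $E_{\Phi_tz}$ therefore projects onto $H$, which means that it is transverse to $\{u=0\}$, the local stable manifold. Transversality is preserved by the flow, so it holds at $z$.

(b) We use descending induction on $f(q)$. It suffices to treat $z=q$, because the backward flow carries any point of $W^-_q$ into any neighborhood of $q$ and preserves the spaces $E_y$. If $k=m$ there is nothing to prove.

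Otherwise, consider the sphere $\Sigma=\{u=0,\;|v|=\frac12\}\subset W^+_q$, and let $w\in\Sigma$. By transversality, the projection $E_w\to H$ is onto. Its kernel contains $\xi(w)\ne0$, so $\dim E_w>k$. The point $w$ lies on the unstable manifold of a critical point higher than $q$, so the induction hypothesis gives $\delta(E_w,E_{y'})\to0$ as $y'\to w$. Hence, for $y'$ near $w$, we have $\dim E_{y'}>k$, and $E_{y'}$ contains vectors close to a fixed lift to $E_w$ of a basis of $H$. Since $\Sigma$ is compact, there exist $C>0$ and $\ve\in(0,\frac12)$ such that the following holds at every $y'=(u',v')$ with $|u'|<\ve$ and $|v'|=\frac12$:
\begin{equation}\label{eq: lift}
\dim E_{y'}>k,\quad\text{and each $e\in\bR^k$ has a lift $(e,b)\in E_{y'}$ with $|b|\le C|e|$}.
\end{equation}

Set $O:=\{|u|<\ve,\;|v|<\frac12\}$, and let $y=(u,v)\in O$ with $v\ne0$. Flowing backwards decreases $|u|$ and increases $|v|$, so $y=\Phi_ty'$ for some $t>0$ and some $y'$ as above. Thus $\dim E_y>k$. It follows that $O\cap W^-_q=O\cap\{v=0\}$, and that $E_x=H$ on this set.

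If $k=0$, the gap in (b) vanishes and we are done. If $k>0$, take $e\in\bR^k$, lift $e^{-tA}e$ to $E_{y'}$ using (\ref{eq: lift}), and apply $D\Phi_t$. We obtain a vector $(e,b)\in E_y$ with $|b|\le Ce^{-(\gamma_u+\gamma_s)t}|e|$. Since $|v|\ge\frac12e^{-\Gamma_st}$, we conclude that, for every $x\in O\cap W^-_q$,
\[
\delta(E_x,E_y)\le Ce^{-(\gamma_u+\gamma_s)t}\le C(2|v|)^{\nu(q)}\le C\,2^{\nu(q)}|x-y|^{\nu(q)}.\qedhere
\]
\end{proof}

\begin{remark}
For tame submanifolds, Verdier's condition implies Whitney's condition (b), \cite{Loi}. So the unstable manifolds of a tame Morse--Smale flow with all $\nu(q)\ge1$ form a Whitney stratification, as observed in \cite{N1}. For more on Whitney regularity see \cite[Chap.~8]{N2} and \cite{King}.\qed
\end{remark}

\end{document}
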